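\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hilb}{\mathrm{Hilb}^n(\mathbb{C}^2)}
\newcommand{\Fock}{\mathsf{Fock}}
\newcommand{\Sym}{\mathsf{S}^{\bullet}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\bV}{\mathrm{V}}
\newcommand{\hV}{\widehat{\mathrm{V}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Rev}{Rev}

\title{Capped Vertex Functions for $\mathrm{Hilb}^n(\mathbb{C}^2)$\\ with Arbitrary Descendents}
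\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a constant term formula for the $K$-theoretic capped vertex functions of $\Hilb$ with descendents given by arbitrary Schur functors of the tautological bundle. The formula holds for all $n$ at once, and its simplest case is the formula of Ayers and Smirnov for exterior powers. We also find an explicit common denominator of these functions and a functional equation inverting the K\"ahler parameter.
\end{abstract}

\section{Introduction}

The capped vertex of Okounkov \cite{Ok} counts quasimaps from $\mathbb{P}^1$ to a Nakajima variety, with a tautological class (the descendent) inserted at $0$ and a relative condition at $\infty$. For $\Hilb$ and the exterior algebra of the tautological bundle, Ayers and Smirnov \cite{AS} showed that the capped vertices for all $n$ add up to a single exponential in the Fock space. Here we remove the restriction on the descendent.

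The capped vertex is known to be rational in the K\"ahler parameter. This is due to Pandharipande and Pixton \cite{PP1} in cohomology, to Smirnov \cite{Sm} in $K$-theory, and to Zhu \cite{Zh} for general quivers. Smirnov's approach also describes the capped vertex with any descendent through canonical tensors of the quantum group, after passing to large framing; see the account in Section 1 of \cite{AO}. To our knowledge, closed formulas uniform in $n$ were available only for exterior powers, in \cite{AS} and in its extension to cyclic quivers by Ayers and Dinkins \cite{AD}. We do not treat cyclic quivers.

\subsection{Content of the Paper}

Let $t_1,t_2$ be the torus weights of the coordinate functions on $\C^2$ and let $q$ be the weight of $T_0\mathbb{P}^1$. Put
$$
\hbar=t_1t_2,\qquad M=(1-t_1)(1-t_2),\qquad \K=\mathbb{Q}(t_1,t_2).
$$
Let $\cV$ be the tautological bundle on $\Hilb$. A descendent $\tau$ is a symmetric Laurent polynomial in its Chern roots $x_1,\dots,x_n$.

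\begin{defn}(Section 7 of \cite{Ok})
Let $\mathscr{V}$ be the rank $n$ bundle on $\mathbb{P}^1$ underlying a quasimap, $d$ its degree, and $\mathcal{K}$ the canonical bundle of $\Hilb$. The capped vertex is
\begin{equation}\label{defcap}
\hV^{\tau}_n(z)=\mathcal{K}^{-1/2}\sum_{d\geq 0}(-\hbar^{1/2}z)^d\;
\mathsf{ev}_{\infty,*}\Big(\mathsf{QM}^d_{rel\,\infty},\ \hat{\mathcal{O}}_{vir}\otimes\tau(\mathscr{V}|_0)\Big).
\end{equation}
\end{defn}

Sending fixed points to Macdonald polynomials identifies the sum over $n$ of the localized equivariant $K$-groups with $\Fock=\K[p_1,p_2,\dots]$. For a symmetric function $\tau$ we study
$$
\cF^{\tau}=\sum_{n\geq 0}\hV^{\tau}_n(z).
$$
We use plethystic notation: $p_k[X]=p_k$, the operation $p_k[\,\cdot\,]$ raises every scalar variable to the $k$-th power, and $\Sym[A]=\sum_m h_m[A]=\exp\big(\sum_k p_k[A]/k\big)$. Set
$$
y=\hbar z,\qquad \kappa=\frac{1-z}{1-y},\qquad
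\kappa_e=\begin{cases}\kappa+(1-\kappa)y^e,& e\geq 0,\\ 0,& e<0.\end{cases}
$$
For a partition $\nu$ define
$$
\theta_m[A]=\frac{h_m[(1-\hbar^{-1})A]}{1-\hbar^{-1}},\qquad
\theta_\nu=\prod_s\theta_{\nu_s},\qquad
\tau_\nu=\theta_\nu\left[\frac{1-M\cV}{1-q}\right].
$$
The $\theta_m$ freely generate the ring of symmetric functions. So the $\tau_\nu$ with $|\nu|\leq m$ form a $\K(q)$-basis of the symmetric functions of $\cV$ of degree at most $m$. Define Laurent polynomials $g_1=1$ and
$$
g_m(w_1,\dots,w_m)=(-M)^{1-m}\sum_{j=0}^{m-2}(-1)^j\binom{m-2}{j}
\Big(\frac{w_1}{w_{m-j}}-\frac{w_m}{w_{m-1-j}}\Big),\qquad m\geq 2.
$$
Let $g_\nu$ be the product of $g_{\nu_1},g_{\nu_2},\dots$ taken in consecutive blocks of variables. Finally, let $\Lambda_u=\prod_i(1-ux_i)$ be the exterior algebra of $\cV$.

\begin{thm}(Theorem \ref{main})
For every partition $\nu$ of $m\geq 0$,
\begin{equation}\label{mainformula}
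\begin{split}
\cF^{\tau_\nu\Lambda_u}=\Sym\Big[\frac{(1-u\kappa)X}{M}\Big]
&\sum_{k_1,\dots,k_m\geq 0}q^{k_1+\dots+k_m}\;\CT_v\bigg\{
g_\nu\Big(\frac{v_1}{y^{k_1}},\dots,\frac{v_m}{y^{k_m}}\Big)\\
&\times\Sym\Big[\sum_i\Big(\kappa v_iX-\frac{1-u\kappa_{k_i}}{v_i}\Big)
-M\sum_{i\neq j}\kappa_{e_{ij}}\frac{v_j}{v_i}\Big]\bigg\},
\end{split}
\end{equation}
where $\CT_v$ is the constant term in $v_1,\dots,v_m$, and $e_{ij}$ equals $k_i-k_j$ for $i<j$ and $k_i-k_j-1$ for $i>j$.
\end{thm}

For $m=0$ only the prefactor remains. This is the main theorem of \cite{AS}, up to the normalization of the parameters and of the descendent; compare the case $l=1$ of \cite{AD}. For $u=0$ and varying $\nu$ we obtain all Schur functors of $\cV$. The sum over $k$ reduces to geometric series, which turns (\ref{mainformula}) into a finite sum over the symmetric group $S_m$ (Corollary \ref{finite}). For example,
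\begin{equation}\label{symtwo}
\cF^{S^2\cV}=\Sym\Big[\frac{X}{M}\Big]
\left(h_2\Big[\frac{\kappa X}{M}\Big]+\frac{1-qz}{1-qy}\cdot\frac{\kappa p_1-h_2[\kappa X]}{M}\right).
\end{equation}
Descendents containing $\cV^*$ are obtained by inverting one explicit matrix (Corollary \ref{laurent}).

The shape of (\ref{symtwo}) persists in every degree.

\begin{thm}(Theorem \ref{poles})
Let $\tau$ be a symmetric function over $\K$ of degree at most $m$. Then $\cF^\tau=\Sym[X/M]\,R_\tau$, where $R_\tau$ has degree at most $m$ in the Fock space. The coefficients of $R_\tau$ become polynomials in $z$ and $q$ after multiplication by
\begin{equation}\label{denominator}
\prod_{i\geq 1,\ j\geq 0,\ i+j\leq m}(1-y^iq^j).
\end{equation}
\end{thm}

In particular, the vertices with $n\leq m$ determine all the others. Let $\dagger$ be the involution which inverts $t_1,t_2,z,q$ and sends $p_k$ to $\hbar^{-k}p_k$.

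\begin{cor}(Corollary \ref{funceq})
If a descendent $\tau$ has coefficients in $\mathbb{Q}$ and is homogeneous of degree $m\in\mathbb{Z}$, then $(\hV^\tau_n)^\dagger=\hbar^m\,\hV^\tau_n$.
\end{cor}

The last two statements are $K$-theoretic analogues, for the full three-dimensional torus, of the pole restriction and the functional equation for descendents on local curves \cite{PP1,PP2,Sch}.

\subsection{Idea of the proof}

We regard a descendent as an element of a bimodule $\cM$ over the shuffle algebra $\cS$. There is an embedding $\iota:\Fock\to\cM$ with $\cM=\iota(\Fock)*\cS$. We extend the capped vertex to $\cM$ and show that it obeys two rules.

\begin{prop}(Propositions \ref{cyclic} and \ref{rigid})
Let $F\in\cM$, $f\in\Fock$, and let $G\in\cS$ be homogeneous of degree $j$ in $i$ variables. Then
$$
\hV^{F*G}=z^iq^j\,\hV^{G*F},\qquad \hV^{\iota(f)}=f.
$$
\end{prop}

So we expand a descendent in elements $\iota(f)*G$, carry each $G$ to the left, and expand again. Doing this $N$ times produces the same operators as splitting a framing of rank $N$ with weights $1,q,\dots,q^{N-1}$. That splitting is described by vertex operators, and (\ref{mainformula}) follows by normal ordering and letting $N\to\infty$.

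Several ingredients are borrowed. The bimodule, the embedding $\iota$ and its characterization by limits come from the work of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} on the Bethe ansatz. They impose the first rule at $q=1$ and compute the operator induced by $\sum x_i$. Sections \ref{secvalues}--\ref{secsplit} adapt their constructions, with proofs in the form we need. The second rule is an instance of the equivalence between relative insertions and rational descendents found by Aganagic and Okounkov \cite{AO}, and like them we argue by rigidity. Vertex operators dressed by a factor such as $\kappa$ appear in \cite{FHHSY}. What we add is the $q$-twisted rule for quasimap counts and the solution of the resulting recursion for all descendents.

\section{Background}

\subsection{Hilbert Schemes and the Fock space}

The torus fixed points of $\Hilb$ correspond to partitions $\lambda$ of $n$. A box with coordinates $i,j\geq 0$ has weight $\chi_\square=t_1^it_2^j$, and we identify $\lambda$ with the set of these weights. We have $\cV_\lambda=\sum_\square\chi_\square$, and the tangent space is $T(\cV_\lambda)$, where
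$$
T(V)=V+\hbar^{-1}V^*-\hbar^{-1}M\,VV^*.
$$
Let $\widetilde H_\lambda$ be the Macdonald polynomial in Haiman's normalization. The class of the fixed point $\lambda$ is identified with $H_\lambda=\widetilde H_\lambda[X;t_1^{-1},t_2^{-1}]$. Thus the restrictions $f|_\lambda$ of $f\in\Fock$ are determined by $f=\sum_\lambda f|_\lambda\,H_\lambda/\Lambda^\bullet(T^*_\lambda)$. Put
$$
\zeta(x)=\Sym[Mx]=\frac{(1-t_1x)(1-t_2x)}{(1-x)(1-\hbar x)},\qquad
\zeta(A/B)=\prod_{a\in A,\,b\in B}\zeta(a/b).
$$
Then $\zeta(0)=\zeta(\infty)=1$ and $\zeta(1/x)=\zeta(x/\hbar)$. Define operators $D_k$ of degree $k$ by
$$
D(w)f=\sum_{k\in\mathbb{Z}}w^kD_kf=\Sym[wX]\,f[X-M/w].
$$
They satisfy $[D_k,p_1]=-MD_{k+1}$.

\begin{prop}(Chapter VI of \cite{Mac}, \cite{GHT})
For every partition $\lambda$ and $f\in\Fock$,
\begin{align}
(D_0f)|_\lambda&=(1-M\cV_\lambda)\,f|_\lambda,\label{eigen}\\
(p_1f)|_\lambda&=\frac{M}{1-\hbar}\sum_{\mu=\lambda\setminus\square}(1-\hbar\chi_\square)\,\zeta(\chi_\square/\mu)\,f|_\mu,\label{pieri}\\
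\Sym[(1-u)X/M]\,\big|_\lambda&=\prod_{\square\in\lambda}(1-u\chi_\square).\label{evaluation}
\end{align}
\end{prop}

These are Macdonald's eigenvalue equation, one-box Pieri rule and evaluation formula. The last two are brought to this form by the Cauchy identity $\Sym[XY/M]\,|_\lambda=\widetilde H_\lambda[Y;t_1,t_2]$.

\subsection{Quasimaps and Vertex Functions}

As in Section 6.1 of \cite{Ok}, we take
$$
\hat{\mathcal{O}}_{vir}=\mathcal{O}_{vir}\otimes
\Big(\mathcal{K}_{vir}\,\frac{\det T^{1/2}|_\infty}{\det T^{1/2}|_0}\Big)^{1/2},
$$
and we choose the polarization $T^{1/2}=\cV+(t_1^{-1}-1)\cV\cV^*$. The bare vertex $\bV^\tau$ is given by (\ref{defcap}) with quasimaps nonsingular at $\infty$ in place of relative ones.

The fixed quasimaps with value $\lambda$ at $\infty$ correspond to reverse plane partitions, that is, maps $\pi:\lambda\to\mathbb{Z}_{\geq 0}$ which weakly increase along rows and columns. The weights of $\mathscr{V}|_0$ form the set $Z_\pi=\{\chi_\square q^{\pi(\square)}\}$, whose sum we denote by $\cV_\pi$. Localization gives
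\begin{equation}\label{bare}
\bV^\tau|_\lambda=\sum_\pi z^{|\pi|}\,\mathsf{w}(\pi)\,\tau(Z_\pi),\qquad
\mathsf{w}(\pi)=\Big(-\frac{\hbar^{1/2}}{q^{1/2}}\Big)^{|\pi|}\,
\hat a\Big(\frac{T(\cV_\pi)-T(\cV_\lambda)}{1-q^{-1}}\Big).
\end{equation}
Here $\hat a$ turns sums into products, and $\hat a(x)=(x^{1/2}-x^{-1/2})^{-1}$ on a weight $x$.

\subsection{Capping Operators}

Besides (\ref{bare}), the only geometric input we use is the following.

\begin{thm}(Sections 7.1, 7.4 and 8.1 of \cite{Ok})\label{capping}
If $\tau$ does not depend on $q$, the coefficients of the series $\hV^\tau_n(z)$ are Laurent polynomials in $q$. Moreover $\hV^\tau=\Psi(z)\bV^\tau$ for an operator $\Psi(z)=1+\sum_{d>0}\Psi_dz^d$ independent of $\tau$. Each $\Psi_d$ is rational in $q$, regular at $q=0$, and vanishes at $q=\infty$.
\end{thm}

The first statement comes from the properness of $\mathsf{ev}_\infty$. For the last, recall that $\Psi_d$ is a push-forward from a moduli space of rubber quasimaps. In it, $q$ enters only through the factor $(1-q\mathcal{L})^{-1}$ for smoothing the node at $\infty$, where $\mathcal{L}$ is a line bundle.

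\subsection{Shuffle Algebra}

A framing is a finite, possibly empty, sequence of nonzero parameters, which we adjoin to the ground field. Let $F$ and $G$ be symmetric rational functions with framings $\mathbf{a}$ and $\mathbf{b}$. Their product has framing $(\mathbf{a},\mathbf{b})$ and equals
\begin{equation}\label{shuffle}
F*G=\sum_{I\sqcup J}F(x_I)\,G(x_J)\,\zeta(x_I/x_J)
\prod_{i\in I,\,b\in\mathbf{b}}\Big(1-\frac{\hbar x_i}{b}\Big)
\prod_{j\in J,\,a\in\mathbf{a}}\Big(1-\frac{x_j}{a}\Big).
\end{equation}
The sum is over the distributions of the variables between $F$ and $G$. This product is associative. Multiplication by $\sum_ix_i^m$ is a derivation of it, denoted $\partial_m$.

Let $\cS$ be the algebra of unframed functions generated by all symmetric polynomials in any number of variables. It is stable under the $\partial_m$, $m\geq 1$. It is bigraded by the number of variables and the homogeneous degree. Let $\cS_+$ be the ideal of functions of at least one variable. We write $\cS(\mathbf{a})$ for the space $\cS$ equipped with the framing $\mathbf{a}$, and $\varnothing\in\cS(1)$ for the constant $1$ in zero variables. Polynomial descendents are regarded as elements of $\cS(1)$. Infinite sums below are finite for each number of variables.

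Let $1_n\in\cS$ be the constant $1$ in $n$ variables and let $E(s)=\sum_ns^n1_n$.

\begin{prop}(\cite{FHHSY})
The elements $1_n$ commute.
\end{prop}

\begin{proof}
Use induction on $k+l$. By symmetry, $[1_k,1_l]$ has no pole at $x_1=x_2$. Since $\zeta(x/\hbar)=\zeta(1/x)$, its residue at $x_2=\hbar x_1$ is a multiple of $[1_{k-1},1_{l-1}]=0$. So it is a polynomial of degree zero. It tends to $0$ when $x_1\ll x_2\ll\cdots$, hence it vanishes.
\end{proof}

We may therefore define commuting elements $\sfp_k,\psi_k\in\cS$ of bidegree $(k,0)$ by
$$
E(s)=\Sym\Big[\frac{s(1-\hbar)X}{M}\Big]_{p_k=\sfp_k},\qquad
\psi(w)=\sum_k\psi_kw^k=\Sym[-w(1-\hbar)X]_{p_k=\sfp_k}.
$$
The algebra $\cS$ is generated by the elements $\partial_{m_1}\cdots\partial_{m_l}\sfp_k$ with $l\geq 0$. Indeed, the subalgebra they generate contains all $1_n$ and is stable under all $\partial_m$.

\section{Results for the shuffle bimodule}

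\subsection{Values at fixed points}\label{secvalues}

Elements of $\cS$ have poles along $x_j=\hbar x_i$, so their values at $Z_\pi$ need a definition. Call a finite set $Z$ of nonzero scalars \emph{convex} if $x,\hbar x\in Z$ implies $t_1x,t_2x\in Z$. The sets $Z_\pi$ are convex. Call a decomposition $Z=I\sqcup J$ \emph{admissible} if there is no $x\in I$ with $t_1x\in J$ or $t_2x\in J$. For an admissible decomposition of a convex set, $I$ and $J$ are convex and all factors of $\zeta(I/J)$ are finite and nonzero.

\begin{prop}\label{values}
Let $Z$ be convex. Every $F\in\cS(\mathbf{a})$ in $|Z|$ variables has a limit $F(Z)$ along a generic line through $Z$, independent of the line. The value $(F*G)(Z)$ is given by (\ref{shuffle}) with the sum restricted to admissible decompositions.
\end{prop}

\begin{proof}
The function $F$ is a sum of terms $P(x)\prod_{\ell(i)<\ell(j)}\zeta(x_i/x_j)$, where $P$ is a polynomial and $\ell$ labels the variables by integers. Fix such a term. Call a pair $(x,x')$ in $Z$ with $\ell(x)<\ell(x')$ a \emph{zero} if $x'/x\in\{t_1,t_2\}$, and a \emph{pole} if $x'/x=\hbar$. Along a generic line, the order of vanishing of the term is at least the number of zeros minus the number of poles.

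If $(x,\hbar x)$ is a pole, then one of $(x,t_1x)$, $(t_1x,\hbar x)$ is a zero. Choosing one defines an injection from poles to zeros. Hence a term without zeros is regular at $Z$.

If there is a zero, the injection is not surjective. This is clear if there are no poles. Otherwise, by finiteness, there is a pole $(x,\hbar x)$ such that no pole starts at $x/t_1$ or at $t_2x$. One of $(x,t_2x)$, $(t_2x,\hbar x)$ is a zero, and it is not in the image. So every term with a zero tends to $0$.

Thus $F(Z)$ is the sum of the values of the terms without zeros. A term of $F*G$ has no zeros exactly when it comes from an admissible decomposition and from terms of $F$ and $G$ without zeros.
\end{proof}

Define $\res:\cS(1)\to\Fock$ by $\res(F)|_\lambda=F(\lambda)$. It is surjective, because symmetric polynomials separate partitions. The next statement is a form of the Heisenberg action of \cite{FT,SV}.

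\begin{prop}\label{heis}
For $F\in\cS(1)$ we have $\res(F*\cS_+)=0$ and $\res(\sfp_k*F)=p_k\res(F)$.
\end{prop}

\begin{proof}
A decomposition $\lambda=I\sqcup J$ is admissible exactly when $J$ is a subdiagram. A nonempty subdiagram contains the weight $1$, where $\prod_J(1-x_j)$ vanishes. This gives the first claim. It also shows that left multiplication by $\cS$ descends to $\Fock$.

By (\ref{eigen}), $\partial_1$ acts on $\Fock$ as $(1-D_0)/M$. By (\ref{pieri}), $1_1$ acts as $\frac{1-\hbar}{M}p_1$. Hence the one-variable function $x=\partial_11_1$ acts as $\frac{1-\hbar}{M}D_1$.

In the identity $E(s)*1_1=1_1*E(s)$, set the last variable equal to $v$ and expand at $v=\infty$. We have $\zeta(x_i/v)=1+Mx_i/v+\cdots$ and $\zeta(v/x_i)=1+Mx_i/(\hbar v)+\cdots$. The coefficient of $M/v$ gives
$$
\hbar^{-1}s\,E*x+\partial_1E=\hbar^{-1}\partial_1E+s\,x*E.
$$
So the operator $\mathcal{E}$ by which $E(s)$ acts satisfies
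$$
(D_0-\hbar sD_1)\,\mathcal{E}=\mathcal{E}\,(D_0-sD_1).
$$
The eigenvalues of $D_0$ on $\Fock$ are distinct, and the coefficient of $s^n$ in $\mathcal{E}$ has degree $n$. Therefore this equation determines $\mathcal{E}$ recursively from its constant term $1$. Multiplication by $\mathcal{E}'=\Sym[s(1-\hbar)X/M]$ solves it, as one sees from the constant term of $(1-\hbar s/w)D(w)\mathcal{E}'=(1-s/w)\mathcal{E}'D(w)$.
\end{proof}

\subsection{Limits of shuffle products}

For symmetric functions of two alphabets $X^L,X^R$ define a linear map to $\cS(1)$ by
$$
\big\langle f[X^L]\,g[X^R]\big\rangle=f(\sfp)*\varnothing*g(\sfp),
\qquad\text{and put}\qquad
\iota(f)=\big\langle f[X^L-\hbar X^R]\big\rangle.
$$
Proposition \ref{heis} gives $\res\langle\phi\rangle=\phi[X,0]$. In particular $\res\iota(f)=f$.

\begin{prop}\label{limits}
Split the variables as $(\xi x',x'')$. Then
$$
\lim_{\xi\to 0}\langle\phi\rangle=\big\langle\phi[X^L+X',X^R+X']\big\rangle,\qquad
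\lim_{\xi\to\infty}\frac{\langle\phi\rangle}{\prod_i(-\xi x'_i)}=\big\langle\phi[X^L+\hbar X',X^R+X']\big\rangle.
$$
On the right, the bracket is taken in $x''$, and a function $f[X']$ is read as $f(\sfp)$ in the variables $x'$. In particular, if $x'$ consists of $l\geq 1$ variables, then $\iota(f)=O(\xi^{l-1})$ as $\xi\to\infty$.
\end{prop}

\begin{proof}
By linearity it suffices to treat
\begin{equation}\label{elementary}
\langle\phi\rangle=E(s_1)*\dots*E(s_i)*\varnothing*E(s'_1)*\dots*E(s'_j).
\end{equation}
The factors $\zeta$ between $\xi x'$ and $x''$ tend to $1$ in both limits. So the sum over distributions of the variables becomes a product of a sum for $x'$ and a sum for $x''$. The framing factors of $\xi x'$ tend to $1$ as $\xi\to 0$. As $\xi\to\infty$, they are asymptotic to $-\hbar\xi x'$ on the left of $\varnothing$ and to $-\xi x'$ on the right.
\end{proof}

Call $F$ \emph{tame} if $r=F\prod_{i\neq j}(x_i-\hbar x_j)$ is a symmetric polynomial which vanishes on the loci
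$$
(x_1,x_2,x_3)=(w,t_1w,\hbar w),\qquad (x_1,x_2,x_3)=(w,t_2w,\hbar w),\qquad (x_1,x_2)=(\hbar^{-1},1).
$$
Constants are tame, and multiplication by a symmetric polynomial preserves tameness.

Every $\langle\phi\rangle$ is tame. The simple poles at $x_i=x_j$ cancel by symmetry. For the vanishing, consider one term of $r$, with the labeling $\ell$ from the proof of Proposition \ref{values}. On the first two loci it vanishes unless $\ell(1)<\ell(3)$. In that case $\ell(1)<\ell(2)$ or $\ell(2)<\ell(3)$, and the corresponding $\zeta$ vanishes. On the third locus it vanishes unless $\ell(1)<\ell(2)$. In that case $x_1$ lies to the left of $\varnothing$ or $x_2$ lies to its right, and a framing factor vanishes.

Let $\cU_n$ be the space of tame functions of $n$ variables such that, for every group $x'$ of $l\geq 1$ variables,
$$
F(\xi x',x'')=O(\xi)\ \text{ as }\xi\to 0,\qquad F(\xi x',x'')=O(\xi^l)\ \text{ as }\xi\to\infty.
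$$

\begin{prop}\label{unique}
The map $\res$ is injective on $\cU_n$.
\end{prop}

\begin{proof}
For $f$ of degree $n$, the function $\langle f[X^L-X^R]\rangle$ lies in $\cU_n$ by Proposition \ref{limits}, and its image is $f$. So it suffices to bound $\dim\cU_n$ by the number of partitions of $n$. We use a Gordon filtration, as in \cite{FHHSY,FJMM}.

The growth conditions say that the degree of each monomial of $r$ in any $l\geq 1$ of the variables lies in the interval
\begin{equation}\label{interval}
\big[\,l(l-1)+1,\ \ l(l-1)+2l(n-l)+l\,\big].
\end{equation}
Let $\cU_n^l\subset\cU_n$ be the subspace where $r$ vanishes whenever $l+1$ variables equal $w,\hbar w,\dots,\hbar^lw$. Then $\cU_n^l=\cU_n$ for $l\geq n$, and $\cU^0_n=0$ for $n\geq 1$. For $F\in\cU_n^l$ with $1\leq l\leq n$, the polynomial $r(w,\hbar w,\dots,\hbar^{l-1}w,x_{l+1},\dots,x_n)$ is divisible by
$$
w^{l(l-1)+1}\prod_{j=1}^{l-1}(1-\hbar^jw)
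\prod_{i>l}\Big[(x_i-\hbar^{-1}w)(x_i-\hbar^lw)\prod_{j=0}^{l-2}(x_i-t_1\hbar^jw)(x_i-t_2\hbar^jw)\Big].
$$
The degree of this product in $w$ is the upper end of (\ref{interval}). So the quotient $r'(x_{l+1},\dots,x_n)$ does not depend on $w$.

Taking $w$ generic, we see that $r'$ inherits all vanishing conditions from $r$. In any $k$ of the remaining variables, the product has lowest degree $0$ and highest degree $2lk$. Hence $r'$ satisfies the degree bounds for $n-l$ variables. We get a linear map $\cU_n^l\to\cU^l_{n-l}$ with kernel $\cU_n^{l-1}$. By induction, $\dim\cU^l_n$ is at most the number of partitions of $n$ with parts at most $l$.
\end{proof}

\begin{prop}\label{identities}
In $\cS(1)$ we have
\begin{align}
(1-M\partial_1)\,\iota(f)&=\sum_{j\geq 0}\iota(D_{-j}f)*\psi_j,\label{idA}\\
\sum_{n\geq 0}\prod_{i=1}^n(1-ux_i)&=\iota\big(\Sym[(1-u)X/M]\big)*E(u).\label{idB}
\end{align}
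\end{prop}

\begin{proof}
The right sides are, respectively,
$$
\Big\langle\CT_w\,\Sym[w(X^L-X^R)]\,f[X^L-\hbar X^R-M/w]\Big\rangle,\qquad
\Big\langle\Sym\Big[\frac{(1-u)X^L+(u-\hbar)X^R}{M}\Big]\Big\rangle.
$$
In both cases the difference of the two sides is tame. It is $O(\xi^l)$ at infinity by Proposition \ref{limits}. It is killed by $\res$, by (\ref{eigen}) and (\ref{evaluation}). By Proposition \ref{unique}, it remains to show that it tends to $0$ as $\xi\to 0$.

We use induction on the number of variables and Proposition \ref{limits}. For (\ref{idB}), the limit is the same difference in the variables $x''$. For (\ref{idA}), write $f[(1-\hbar)X'+X]=\sum f'[X']f''[X]$. The limit is the sum of $f'(\sfp)(x')$ times the difference for $f''$ in the variables $x''$. Both limits vanish by induction.
\end{proof}

\subsection{Splitting of the framing}\label{secsplit}

Let $\mathbf{a}$ be a framing of length $N\geq 0$. On $\cS(\mathbf{a})$ put
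$$
\cI=\sum_{a\in\mathbf{a}}a-M\sum_ix_i,\qquad
(\delta_vF)(x_1,\dots,x_{n-1})=\frac{F(x_1,\dots,x_{n-1},v)}{\prod_{a}(1-v/a)\prod_i\zeta(x_i/v)}.
$$
We expand $\delta_vF$ at $v=\infty$, and set it to zero if $n=0$. In (\ref{shuffle}), separate the terms according to which factor receives $v$. For $G$ with a framing of length $N'$ this gives
\begin{equation}\label{leibniz}
\delta_v(F*G)=\delta_vF*\Big(\hbar^{N'}\,\Sym\big[(1-\hbar^{-1})\cI/v\big]\,G\Big)+F*\delta_vG.
\end{equation}
The multiplier of $G$ is the expansion of $\prod_b\frac{1-\hbar v/b}{1-v/b}\prod_j\frac{\zeta(v/x_j)}{\zeta(x_j/v)}$. The coefficients of $\delta_v$ take polynomials to polynomials, so by (\ref{leibniz}) they preserve $\cS(\mathbf{a})$. Define operators on $\cS(\mathbf{a})$ by
$$
\bD_{-1}F=\hbar^{1-N}[v^{-1}]\,\delta_vF,\qquad \bD_0F=\cI\,F,\qquad \bD_1F=\frac{M}{1-\hbar}\;x*F.
$$
The following is one of the relations of the elliptic Hall algebra \cite{SV}.

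\begin{prop}\label{words}
Multiplication by $\theta_\nu[\cI]$ on $\cS(\mathbf{a})$ is the operator obtained from $g_\nu$ by replacing each monomial $w_1^{-j_1}\cdots w_m^{-j_m}$ with $\bD_{j_1}\cdots\bD_{j_m}$.
\end{prop}

\begin{proof}
We have $\theta_1[\cI]=\bD_0$. For $m\geq 2$ we must show that
$$
\theta_m[\cI]=(-M)^{1-m}\big[\bD_{-1},\ \mathrm{ad}_{\bD_0}^{\,m-2}\,\bD_1\big].
$$
The second entry of the commutator is left multiplication by $-(-M)^{m-1}x^{m-1}/(1-\hbar)$. By (\ref{leibniz}) with $F=x^{m-1}$, the commutator of $\bD_{-1}$ with left multiplication by $x^{m-1}$ is $\hbar\,h_m[(1-\hbar^{-1})\cI]=-(1-\hbar)\theta_m[\cI]$.
\end{proof}

Let $\iota_a(f)\in\cS(a)$ be $\iota(f)$ with each $x_i$ replaced by $x_i/a$.

\begin{prop}\label{split}
Let $a$ and the entries of $\mathbf{b}$ be independent variables, or let $a=1$ and $\mathbf{b}$ be empty. The map
$$
\Fock\otimes\cS(\mathbf{b})\to\cS(a,\mathbf{b}),\qquad f\otimes G\mapsto\iota_a(f)*G,
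$$
is injective. Left multiplication by $\sfp_k$ and the operators $\bD_k$, $k=-1,0,1$, act on its image by
\begin{equation}\label{coproduct}
\sfp_k=p_k\otimes 1+\hbar^k\otimes\sfp_k,\qquad
\bD_k=a\sum_{j\geq 0}D_{k-j}\otimes\psi_j+\hbar^k\otimes\bD_k.
\end{equation}
\end{prop}

\begin{proof}
Consider $\sum_\mu\iota_a(H_\mu)*G_\mu$ in a fixed number of variables. Choose $\lambda$ of maximal size with $G_\lambda\neq 0$, and evaluate at the union of $a\lambda$ and a set of independent variables. As in Proposition \ref{heis}, only decompositions with $I\supset a\lambda$ contribute. By maximality $I=a\lambda$. The value is then a nonzero multiple of $G_\lambda$, which proves injectivity.

The formula for $\sfp_k$ follows from the definition of $\iota$. The formula for $\bD_0$ follows from (\ref{idA}), since $\bD_0$ is a derivation. The formula for $\bD_1$ follows from these two, since $[\bD_0,\sfp_1]=-M\bD_1$ and $[D_k,p_1]=-MD_{k+1}$.

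By Proposition \ref{limits}, $\delta_v\iota_a(f)=O(v^{-1})$. So (\ref{leibniz}) gives
$$
\bD_{-1}(\iota_a(f)*G)=\bD_{-1}\iota_a(f)*G+\hbar^{-1}\iota_a(f)*\bD_{-1}G.
$$
To find $\bD_{-1}\iota_a(f)$, apply $[v^0]\delta_v$ to the identity $\bD_0\iota_a(f)=a\sum_j\iota_a(D_{-j}f)*\psi_j$. Since $\delta_v\bD_0=(\bD_0-Mv)\delta_v$, the left side gives $-M\bD_{-1}\iota_a(f)$. On the algebra generated by the $\sfp_k$, the operator $[v^0]\delta_v$ sends one variable to infinity. It is a derivation taking $E(s)$ to $sE(s)$, so it equals $\frac{M}{1-\hbar}\,\partial/\partial\sfp_1$ and takes $\psi_j$ to $-M\psi_{j-1}$. By (\ref{leibniz}), the right side gives $-Ma\sum_j\iota_a(D_{-1-j}f)*\psi_j$, as required.
\end{proof}

Put $\cM=\iota(\Fock)*\cS\cong\Fock\otimes\cS$.

\begin{cor}\label{bimodule}
The space $\cM$ equals $\cS*\varnothing*\cS$. It is stable under multiplication by symmetric polynomials and contains all polynomial descendents.
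\end{cor}

\begin{proof}
By Propositions \ref{words} and \ref{split}, $\cM$ is stable under all $\theta_m[\cI]$, hence under all $\partial_m$. Left multiplication by $\partial_{m_1}\cdots\partial_{m_l}\sfp_k$ is an iterated commutator of the $\partial_{m_i}$ with $\sfp_k$, so it preserves $\cM$. The constants lie in $\cM$ by (\ref{idB}).
\end{proof}

\subsection{Relations between capped descendents}

By Proposition \ref{values}, formula (\ref{bare}) defines $\bV^F$ for all $F\in\cM$. We set $\hV^F=\Psi\,\bV^F$. For polynomial $F$ this is the capped vertex, by Theorem \ref{capping}.

\begin{prop}\label{cyclic}
If $F\in\cM$ and $G\in\cS$ has bidegree $(i,j)$, then $\bV^{F*G}=z^iq^j\,\bV^{G*F}$. The same holds for $\hV$.
\end{prop}

\begin{proof}
Fix $\lambda$, and let $J\subset\lambda$ denote the set of boxes assigned to $G$. In $(G*F)(Z_{\pi'})$, the decomposition is admissible exactly when $\pi'+\mathbf{1}_J$ is weakly increasing. In $(F*G)(Z_\pi)$, it is admissible exactly when $\pi-\mathbf{1}_J$ is weakly increasing. If the latter function is negative somewhere, it is negative at the corner box, and the framing factor of that box vanishes. So both sides are sums over pairs of reverse plane partitions $\pi'$ and $\pi=\pi'+\mathbf{1}_J$ with $|J|=i$.

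For such a pair write $Z_{\pi'}=A\sqcup B$ and $Z_\pi=A\sqcup qB$. Using the same letters for the sums of these weights,
$$
\frac{T(A+qB)-T(A+B)}{1-q^{-1}}=qB-\hbar^{-1}B^*-\hbar^{-1}M\,(qBA^*-AB^*).
$$
We have $\hat a(\hbar^{-1}Mx)=\zeta(1/x)$ and $\hat a(qb-\hbar^{-1}b^{-1})=-(q/\hbar)^{1/2}\,\frac{1-\hbar b}{1-qb}$. Hence
\begin{equation}\label{ratio}
\mathsf{w}(\pi)\,\zeta(A/qB)\prod_{b\in B}(1-qb)=\mathsf{w}(\pi')\,\zeta(B/A)\prod_{b\in B}(1-\hbar b),
\end{equation}
where all factors are finite and nonzero. Multiply by $z^{|\pi|}F(A)G(qB)=z^iq^j\,z^{|\pi'|}F(A)G(B)$ and sum over the pairs.
\end{proof}

\begin{prop}\label{rigid}
We have $\hV^{\iota(f)}=f$ for all $f\in\Fock$, and $\hV^F\in\Fock[q][[z]]$ for all $F\in\cM$.
\end{prop}

\begin{proof}
Work in a fixed degree $n$ and define $Uf=\bV^{\iota(f)}$. For $F\in\cM$, the difference $F-\iota(\res F)$ lies in $\iota(\Fock)*\cS_+$. By Proposition \ref{cyclic} and Corollary \ref{bimodule}, $\bV^F=U\res(F)+z\bV^{F'}$ for some $F'\in\cM[z,q]$. Iterating, we get
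$$
\bV^F=U\,\Phi(F),\qquad \Phi(F)\in\Fock[q][[z]],\qquad \Phi(F)|_{z=0}=\res(F).
$$
It remains to show that $\Psi U=1$. Choose symmetric polynomials $F_i$ over $\K$ whose images under $\res$ form a basis. The matrix with columns $\Phi(F_i)$ is invertible over $\K[q][[z]]$, and $\Psi U\Phi(F_i)=\hV^{F_i}$. By Theorem \ref{capping}, the $z$-coefficients of $\Psi U$ are Laurent polynomials in $q$. By the same theorem, it now suffices to show that, coefficientwise, $U$ is regular at $q=0$ and tends to $1$ as $q\to\infty$.

Build $\pi$ from $0$ by adding the indicator functions of $\{\pi\geq k\}$ for $k=1,2,\dots$, and apply (\ref{ratio}) at each step. Each factor $\zeta$ is either independent of $q$ or tends to $1$ at both ends. So $\mathsf{w}(\pi)$ is regular at $q=0$ and is $O(q^{-|\pi|})$ at infinity. The value $\iota(f)(Z_\pi)$ is a sum of polynomials in $q$ times such factors $\zeta$, so it is regular at $q=0$ as well.

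For $q\to\infty$, let $Z^{(k)}=\{\chi_\square:\pi(\square)=k\}$, and first take $\langle\phi\rangle$ as in (\ref{elementary}). Admissibility is a separate condition on each $Z^{(k)}$, and the factors $\zeta$ between different levels tend to $1$. As in Proposition \ref{limits}, we obtain
$$
\lim_{q\to\infty}q^{-|\pi|}\langle\phi\rangle(Z_\pi)=\prod_{\pi(\square)>0}(-\chi_\square)\cdot
\Big\langle\phi\Big[X^L+\hbar\sum_{k\geq 1}X^{(k)},\ X^R+\sum_{k\geq 1}X^{(k)}\Big]\Big\rangle(Z^{(0)}).
$$
Here one takes the component of degree $|Z^{(k)}|$ in $X^{(k)}$, reads it in $\cS$, and evaluates it at $Z^{(k)}$. By linearity this holds for all $\phi$. For $\phi=f[X^L-\hbar X^R]$ the alphabets $X^{(k)}$ cancel, so the limit is zero unless $\pi=0$.
\end{proof}

\section{Derivation of the descendent formula}

\subsection{Iteration of the relations}

Let $\mathbf{a}=(a_0,\dots,a_{N-1})$ be independent variables. By Proposition \ref{split}, the map
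$$
f_0\otimes\dots\otimes f_{N-1}\otimes G\ \mapsto\ \iota_{a_0}(f_0)*\dots*\iota_{a_{N-1}}(f_{N-1})*G
$$
embeds $\Fock^{\otimes N}\otimes\cS$ in $\cS(\mathbf{a})$. The operators $\sfp_k$ and $\bD_k$ map $\cS$ into $\cS_+$. So by (\ref{coproduct}) they act on $\Fock^{\otimes N}\otimes(\cS/\cS_+)=\Fock^{\otimes N}$. Denote this action by $\rho_N$. Iterating (\ref{coproduct}) gives
\begin{equation}\label{rho}
\begin{gathered}
\rho_N(\sfp_k)=\sum_l\hbar^{lk}p_k[X_l],\qquad
\rho_N(\bD_k)=[w^k]\sum_l a_l\,\Gamma_l(w),\\
\Gamma_l(w)=D^{(l)}(\hbar^lw)\ \Sym\Big[-(1-\hbar)w\sum_{j>l}\hbar^{j-1}X_j\Big],
\end{gathered}
\end{equation}
where $X_l$ and $D^{(l)}$ refer to the $l$-th tensor factor.

For homogeneous operators $A_l$ on $\Fock$ put
$$
\Rev(A_0\otimes\dots\otimes A_{N-1})=z^{\sum_l l\deg A_l}\,A_{N-1}\cdots A_1A_0.
$$
In terms of matrix elements, $\Rev$ contracts the output index of each factor with the input index of the next. It extends linearly to all operators on $\Fock^{\otimes N}$ which, for every $l$, raise the total degree of the first $l$ factors by a bounded amount, since the contraction is then a finite sum. All operators below have this property.

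Let $Y$ be an auxiliary alphabet and let $\eta_Y$ be multiplication by $\Sym[Y\cI]$. Then $\eta_Y(F*G)=\eta_YF*\eta_YG$. Identities involving $Y$ and $u$ are understood coefficientwise.

\begin{prop}\label{iterate}
For $f\in\Fock$, modulo the ideal $(z,q)^N$ of $\K[[z,q]]$ we have
$$
\hV^{\,\eta_{Y/(1-q)}(\iota(f)*E(u))}\equiv\Rev\Big(\rho_N\big(E(zu)\big)\,\rho_N(\eta_Y)\Big)\Big|_{a_l=q^l}\ f.
$$
\end{prop}

\begin{proof}
Choose a bihomogeneous basis $G_\alpha$ of $\cS$ containing all $1_n$, with $G_0=1$. Let $(n_\alpha,d_\alpha)$ be the bidegree of $G_\alpha$. By Corollary \ref{bimodule} and rescaling of the $x_i$, there are operators $L_{\beta\alpha}$ on $\Fock$, of degree $n_\alpha-n_\beta$, with
\begin{equation}\label{L}
G_\alpha*\eta_Y\iota_a(f)=\sum_\beta\iota_a\big(L_{\beta\alpha}(a,Y)f\big)*G_\beta,\qquad
L_{\beta\alpha}(a,Y)=a^{d_\alpha-d_\beta}L_{\beta\alpha}(1,aY).
\end{equation}
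We compare the coefficients of $u^j$. Let $G_{\alpha_0}=1_j$. Applying (\ref{L}) to each tensor factor in turn gives
\begin{equation}\label{chain1}
\rho_N(1_j)\rho_N(\eta_Y)=\sum_{\alpha_1,\dots,\alpha_{N-1};\ \alpha_N=0}
L_{\alpha_1\alpha_0}(a_0,Y)\otimes\dots\otimes L_{\alpha_N\alpha_{N-1}}(a_{N-1},Y).
\end{equation}

Now put $Y_l=q^lY/(1-q)$, and let $W_l(\alpha)f$ be the value of $\hV$ on
$$
\eta_{Y_{l+1}}G_\alpha*\eta_{Y_l}\iota(f)=\eta_{Y_{l+1}}\big(G_\alpha*\eta_{q^lY}\,\iota(f)\big).
$$
By Proposition \ref{cyclic}, a right factor $\eta_{Y_l}G_\beta$ may be replaced by the left factor $z^{n_\beta}q^{d_\beta}\eta_{Y_{l+1}}G_\beta$. So the coefficient of $u^j$ on the left of the proposition is $z^jW_0(\alpha_0)f$. The same replacement, applied after (\ref{L}), gives
$$
W_l(\alpha)=\sum_\beta z^{n_\beta}q^{d_\beta}\,W_{l+1}(\beta)\,L_{\beta\alpha}(1,q^lY).
$$
Therefore
\begin{equation}\label{chain2}
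W_0(\alpha_0)=\sum_{\alpha_1,\dots,\alpha_N}\ \prod_{l=1}^Nz^{n_{\alpha_l}}q^{d_{\alpha_l}}\cdot
W_N(\alpha_N)\,L_{\alpha_N\alpha_{N-1}}(1,q^{N-1}Y)\cdots L_{\alpha_1\alpha_0}(1,Y).
\end{equation}
By Proposition \ref{rigid}, the operators $W_N(\alpha)$ have entries in $\K[[z,q]]$, and $W_N(0)\equiv 1$ modulo $q^N$.

The terms of (\ref{chain2}) with $\alpha_N\neq 0$ lie in $(z,q)^N$. Indeed, if no $\alpha_l$ is $0$, the term is divisible by $z^N$. Otherwise let $l$ be the last index with $\alpha_l=0$. Then the term is divisible by $z^{N-l}$. It is also divisible by $q^l$, because $L_{\beta 0}(1,Y)$ vanishes at $Y=0$ for $\beta\neq 0$.

If $\alpha_N=0$, then $\sum_{l=1}^Nn_{\alpha_l}=\sum_{l=0}^{N-1}l\,(n_{\alpha_l}-n_{\alpha_{l+1}})$, and likewise for $d$. By the second formula in (\ref{L}), these terms add up, modulo $q^N$, to $\Rev$ of (\ref{chain1}) at $a_l=q^l$.
\end{proof}

\subsection{Normal ordering}

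Fix $k=(k_1,\dots,k_m)$ and write $i\prec j$ if $e_{ij}\geq 0$. This is the total order by decreasing $k_i$, with ties broken by increasing $i$. In (\ref{mainformula}) and below, the coefficient of a monomial in $u,p_1,p_2,\dots$ under $\CT_v$ is a Laurent polynomial in $v$ times a power series in the ratios $v_j/v_i$ with $i\prec j$. So its constant term is a finite sum. The identities hold coefficientwise in $\K((z))[[q]]$.

\begin{prop}\label{operator}
For a partition $\nu$ of $m$ and $f\in\Fock$,
\begin{multline*}
\hV^{\,\tau_\nu\cdot(\iota(f)*E(u))}=\Sym\Big[\frac{u(1-\kappa)X}{M}\Big]\sum_kq^{|k|}\,\CT_v\bigg\{g_\nu(y^{-k}v)\\
\times\Sym\Big[\sum_i\Big(\kappa v_iX-\frac{u(1-\kappa_{k_i})}{v_i}\Big)-M\sum_{i\neq j}\kappa_{e_{ij}}\frac{v_j}{v_i}\Big]\,
f\Big[X-\sum_i\frac{M}{v_i}\Big]\bigg\}.
\end{multline*}
\end{prop}

\begin{proof}
Expand Proposition \ref{iterate} in the basis of symmetric functions of $Y$ dual to the $\theta_\nu$. This replaces $\eta_{Y/(1-q)}$ by $\tau_\nu$ and $\eta_Y$ by $\theta_\nu[\cI]$. By Proposition \ref{words} and (\ref{rho}), the left side is the limit as $N\to\infty$ of
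$$
\sum_{0\leq k_i<N}q^{|k|}\,\CT_w\ g_\nu(w)\,\Rev\Big(\rho_N\big(E(zu)\big)\,\Gamma_{k_1}(w_1)\cdots\Gamma_{k_m}(w_m)\Big)f.
$$
Substitute $v_i=y^{k_i}w_i$, which does not change the constant term. The argument of $\Rev$ is a pure tensor. With the powers of $z$ included, its $l$-th factor is
$$
\Sym\Big[\frac{u(1-\hbar)zy^lX}{M}\Big]\,A_{l1}\cdots A_{lm},\qquad
A_{li}=\begin{cases}
1,& l<k_i,\\
D(v_i),& l=k_i,\\
\Sym[-(1-\hbar)z\,y^{l-k_i-1}v_iX],& l>k_i.
\end{cases}
$$
These factors are multiplied with $l$ decreasing from left to right. Note that
$$
\kappa_e=1-(1-\hbar)z\,(1+y+\dots+y^{e-1})\qquad\text{for }e\geq 0.
$$
Consider the multiplication operators standing to the right of $D(v_i)$. Those involving $v_j$ come from $l\leq k_i$ if $j>i$, and from $l\leq k_i-1$ if $j<i$. Their product is $\Sym[\kappa_{e_{ij}}v_jX]$. Those involving $u$ come from $l<k_i$, and their product is $\Sym[u(1-\kappa_{k_i})X/M]$. Moving the shift $X\mapsto X-M/v_i$ past them produces
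$$
\Sym\Big[-\frac{u(1-\kappa_{k_i})}{v_i}-M\sum_{j\neq i}\kappa_{e_{ij}}\frac{v_j}{v_i}\Big].
$$
When all shifts have been moved onto $f$, the multiplication operators combine to
$$
\Sym\Big[\frac{u(1-\kappa_N)X}{M}+\sum_i\kappa_{N-1-k_i}\,v_iX\Big].
$$
Finitely many $k$ contribute to each power of $q$, and $\kappa_e\to\kappa$ in the $z$-adic topology as $e\to\infty$. So we may pass to the limit term by term.
\end{proof}

\begin{thm}\label{main}
Formula (\ref{mainformula}) holds for every partition $\nu$.
\end{thm}

\begin{proof}
Apply Proposition \ref{operator} to the homogeneous components of $f=\Sym[(1-u)X/M]$ and sum. By (\ref{idB}), the left side becomes $\cF^{\tau_\nu\Lambda_u}$. On the right, $f[X-\sum_iM/v_i]=f\cdot\Sym[-(1-u)\sum_iv_i^{-1}]$.
\end{proof}

We now sum over $k$. For $\sigma\in S_m$, let $\epsilon_b=1$ if $b<m$ and $\sigma(b)>\sigma(b+1)$, and let $\epsilon_b=0$ otherwise. Put $\mathrm{maj}(\sigma)=\sum_bb\,\epsilon_b$. The vectors $k$ with $\sigma(1)\prec\dots\prec\sigma(m)$ are exactly
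$$
k_{\sigma(i)}=\sum_{b\geq i}(n_b+\epsilon_b),\qquad n_1,\dots,n_m\geq 0.
$$
For these, the constant term in (\ref{mainformula}) depends on $k$ only through $s_b=y^{n_b}$. Denote it by $C_\sigma(s_1,\dots,s_m)$. Its coefficients are Laurent polynomials in the $s_b$. Since $|k|=\mathrm{maj}(\sigma)+\sum_bb\,n_b$, summing geometric series gives the following.

\begin{cor}\label{finite}
The sum over $k$ in (\ref{mainformula}) is obtained from $\sum_{\sigma\in S_m}q^{\mathrm{maj}(\sigma)}C_\sigma$ by replacing each monomial $s_1^{l_1}\cdots s_m^{l_m}$ with $\prod_{b=1}^m(1-q^by^{l_b})^{-1}$.
\end{cor}

For example, $\nu=(1)$ gives
$$
\cF^{(1-M\cV)\Lambda_u}=\Sym\Big[\frac{(1-u\kappa)X}{M}\Big]
\sum_{0\leq i\leq j}\frac{1-q}{1-qy^i}\;h_j[\kappa X]\;h_{j-i}[u\kappa-1]\;h_i[u(1-\kappa)].
$$
The coefficient of $u$ determines $\cF^{\cV\otimes\cV}$. Subtracting $\cF^{\Lambda^2\cV}=\Sym[X/M]\,e_2[\kappa X/M]$ gives (\ref{symtwo}).

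\begin{cor}\label{laurent}
Let $\det=x_1\cdots x_n$. Let $\mathsf{Q}(z)$ be the operator $f\mapsto\hV^{\det\cdot\iota(f)}$ in degree $n$, given by Proposition \ref{operator} at $u=0$. Then $\mathsf{Q}(z)$ is invertible, and for every symmetric Laurent polynomial $\tau$,
$$
\hV_n^{\tau}(qz)=\mathsf{Q}(z)^{-1}\,\hV_n^{\tau\det}(z).
$$
Repeating this step reduces any descendent to a polynomial one.
\end{cor}

\begin{proof}
By (\ref{bare}), $\bV^{F\det}(z)=\mathcal{O}(1)\,\bV^F(qz)$, where $\mathcal{O}(1)=\det\cV$. Hence
$$
\hV^{F\det}(z)=\Psi(z)\,\mathcal{O}(1)\,\Psi(qz)^{-1}\,\hV^F(qz).
$$
Taking $F=\iota(f)$ and using Proposition \ref{rigid} identifies the operator on the right with $\mathsf{Q}(z)$.
\end{proof}

Up to conventions, $\mathsf{Q}(z)$ is the operator of the quantum difference equation, which \cite{OS} expresses as a product over walls.

\subsection{Poles and the functional equation}

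Order the bidegrees $(i,j)$ first by $j$ and then by $i$. By the bidegree of $f\otimes G\in\cM$ we mean that of $G$.

\begin{prop}\label{triangular}
If $G\in\cS$ has bidegree $(i,j)$, then $G*\iota(f)=\hbar^i\,\iota(f)*G+F'$, where $F'$ is a sum of terms of smaller bidegree. Consequently
\begin{equation}\label{recursion}
(1-y^iq^j)\,\hV^{\iota(f)*G}=z^iq^j\,\hV^{F'}.
\end{equation}
\end{prop}

\begin{proof}
Grade $\Fock\otimes\cS$ by the homogeneous degree of the second factor. On $\cS$, each $\bD_k$ raises this degree by one. So by (\ref{coproduct}), the top component of $\bD_k$ on $\cM$ is $\hbar^k\otimes\bD_k$. The polynomial $g_\nu$ is homogeneous of degree zero, so by Proposition \ref{words} the top component of $\theta_\nu[\cI]$ is $1\otimes\theta_\nu[\cI]$. Expanding $p_m$ in the $\theta_\nu$, we see that the top component of $\partial_m$ is $1\otimes\partial_m$.

It follows that left multiplication by $G'=\partial_{m_1}\cdots\partial_{m_l}\sfp_k$ has top component $\hbar^k\otimes G'$ if $l>0$. For $l=0$ it is $\hbar^k\otimes\sfp_k+p_k\otimes 1$. These elements generate $\cS$, and the first claim follows by taking products. Proposition \ref{cyclic} then gives (\ref{recursion}).
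\end{proof}

For a fixed number of variables, (\ref{recursion}) terminates. So $\hV^F$ is rational in $z$ and $q$ for all $F\in\cM$. Moreover, $\hV$ is the only linear map $\cM\to\Fock\otimes\K(z,q)$ which satisfies the relation of Proposition \ref{cyclic} and sends $\iota(f)$ to $f$.

\begin{thm}\label{poles}
Let $\tau$ be a symmetric function over $\K$ of degree at most $m$, and let $\Omega=\Sym[X/M]$. Then $\cF^\tau=\Omega R_\tau$, where $R_\tau$ has degree at most $m$, and the product of $R_\tau$ with (\ref{denominator}) lies in $\Fock[z,q]$. To clear the denominator of a single $\hV_n^\tau$, the factors with $i\leq n$ suffice.
\end{thm}

\begin{proof}
Let $\cM^{\leq m}$ be the span of the series $\iota(\Omega f)*G$, where $G$ has bidegree $(i,j)$ and $\deg f+i+j\leq m$. We have
$$
D_k(\Omega f)=\Omega\cdot[w^k]\,(1-w^{-1})\,\Sym[wX]\,f[X-M/w],
$$
and the second factor has degree at most $\deg f+k+1$. On $\cS$ the operator $\bD_k$ has bidegree $(k,1)$. So by (\ref{coproduct}), $\bD_k$ raises the filtration by at most $k+1$, and $\sfp_k$ raises it by at most $k$. By Proposition \ref{words}, multiplication by a symmetric function of degree at most $l$ raises it by at most $l$. Using the generators of $\cS$, left multiplication by an element of bidegree $(i,j)$ raises it by at most $i+j$.

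Hence, if $\iota(\Omega f)*G$ lies in $\cM^{\leq m}$, so does the corresponding $F'$ in (\ref{recursion}). By (\ref{idB}), $\cF^\tau$ is the value of $\hV$ on $\tau\cdot\iota(\Omega)\in\cM^{\leq m}$. Apply (\ref{recursion}) to the bidegrees with $i\geq 1$ and $i+j\leq m$, in decreasing order. Each is used once and contributes one factor $1-y^iq^j$ to the denominator. At the end only terms $\iota(\Omega f)$ with $\deg f\leq m$ remain, and $\hV$ sends them to $\Omega f$. In $n$ variables, only bidegrees with $i\leq n$ occur.
\end{proof}

For $m=2$ the whole product (\ref{denominator}) is needed, by (\ref{symtwo}). For $n=1$ the bound is attained for every $m$. Indeed, Proposition \ref{cyclic} with $F=\varnothing$ and $G=x^j$ gives $\hV_1^{x^m}=\prod_{j=0}^{m-1}\frac{1-zq^j}{1-yq^j}$.

\begin{cor}\label{funceq}
Let $\tau$ be a symmetric Laurent polynomial over $\mathbb{Q}$, homogeneous of degree $m$. Then $(\hV_n^\tau)^\dagger=\hbar^m\,\hV_n^\tau$.
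\end{cor}

\begin{proof}
On $\cS$ and $\cM$ put $F^\dagger(x;t_1,t_2)=F(\hbar x;t_1^{-1},t_2^{-1})$. This turns $\zeta(x_i/x_j)$ into $\zeta(x_j/x_i)$ and exchanges $1-x_i$ with $1-\hbar x_i$. So it reverses the order of products, and it preserves $\cS$ and $\cM=\cS*\varnothing*\cS$.

It fixes $E(s)$ and changes the sign of $(1-\hbar^k)/\big((1-t_1^k)(1-t_2^k)\big)$. Hence $\sfp_k^\dagger=-\sfp_k$. From $\iota(p_kf)=\sfp_k*\iota(f)-\hbar^k\iota(f)*\sfp_k$ we get $\iota(f)^\dagger=\iota(f^\dagger)$ by induction.

Therefore the linear map $F\mapsto(\hV^{F^\dagger})^\dagger$ sends $\iota(f)$ to $f$. It also satisfies the relation of Proposition \ref{cyclic}, because $\dagger$ both reverses products and inverts $z$ and $q$. By uniqueness it equals $\hV$. Since $\tau^\dagger=\hbar^m\tau$, this proves the claim for polynomial $\tau$. It also gives $(\mathsf{Q}f)^\dagger=\hbar^n\mathsf{Q}f^\dagger$, and the general case follows from Corollary \ref{laurent}.
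\end{proof}

\end{document}
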